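# A COMPUTATIONAL THRESHOLD FOR PARAMETER ESTIMATION IN DISCRETELY OBSERVED DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

This paper asks whether the maximum likelihood estimator of a discretely observed diffusion can be computed in polynomial time when the drift is linear in the parameters. We show that, under a standard hypothesis from lattice cryptography, it cannot. The main result (Theorem 1) concerns an explicit ergodic diffusion with quadratic drift and an easily evaluated likelihood. Maximum likelihood loses at most a logarithmic factor against continuous observation. Nevertheless there is a critical sampling interval, below which a simple estimator succeeds and above which no polynomial-time estimator improves on ignoring the data. We also prove an unconditional lower bound for methods based on averages over consecutive pairs of observations. For scalar diffusions with Lipschitz drift, we show that estimation is NP-hard at every sampling interval, even if the data come from the model. The stationary reversible case, by contrast, is solved by one linear system.

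**1. Introduction.** Continuous-time models are usually fitted to data recorded at discrete times, and much of the statistical theory of diffusions deals with the consequences. In this paper we consider the stochastic differential equation (SDE)

$$(1.1)\qquad dX_t=\mu(X_t,\theta)\,dt+dW_t\qquad\text{where }\ \mu(x,\theta)=g(x)+\sum_{j=0}^N\theta_jf_j(x).$$

Here $W$ is a standard Brownian motion in $\mathbb R^d$ and the functions $g,f_0,\dots,f_N$ are known. The parameter $\theta$ lies in a compact convex set $\Theta\subset\mathbb R^{N+1}$. It is to be estimated from the values of $X$ at the times $t_k=k\Delta$, $k=0,\dots,K$. We write $T=K\Delta$.

If the whole path is observed, the log-likelihood is quadratic in $\theta$, and maximizing it is a least squares problem. For discrete data the usual obstacle is that the transition density is unknown. It can be simulated [Pedersen (1995), Beskos et al. (2006)], expanded [Aït-Sahalia (2002)] or computed from a partial differential equation [Giordano and Wang (2024)]. None of this guarantees that the global maximum will be found. Mijatović and Schneider (2010) addressed this second difficulty for the model (1.1). Their expected maximum likelihood (EML) algorithm fills the gaps between observations with Brownian bridges and obtains a global optimum from one linear system. The optimum is that of an approximate likelihood, however. It is natural to ask whether any efficient algorithm can do the same for the true one.

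Our main contribution is a negative answer. Theorem 1 exhibits a model in which the transition density is explicit, the process is rapidly ergodic and the discrete data are almost as informative as the whole path. Above a critical value of $\Delta$, which we locate up to a factor $N^\varepsilon$, no polynomial-time algorithm can estimate $\theta$. This holds for every polynomial sample size, provided that the learning with errors (LWE) problem of Regev (2009) is hard. Theorem 2 needs no such hypothesis. It shows that methods based on averages over consecutive pairs already break down at a smaller value of $\Delta$. Theorem 3 proves NP-hardness within the scalar class for which EML was designed.

We are not aware of an earlier computational lower bound for data generated by a correctly specified diffusion. The bounds of Bento, Ibrahimi and Montanari (2011) are information-theoretic. The closest work is that of Cubitt, Eisert and Wolf (2012), who proved that it is NP-hard to decide whether a given stochastic matrix or quantum channel has a generator. Their difficulty lies in choosing a branch of the matrix logarithm, that is, in aliasing. Our main model has no aliases. Cheng and Bao (2026) give query lower bounds for random quantum generators. For independent data, lattice-based lower bounds were obtained by Bruna et al. (2021), Song, Zadik and Bruna (2021) and Gupte, Vafa and Vaikuntanathan (2022), and we borrow their use of Gaussian smoothing. These bounds do not carry over directly to a trajectory. Dependence between successive observations often destroys hardness [Bshouty et al. (2005), Gaitonde, Moitra and Mossel (2024)], and this is what happens in our model below the threshold.

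The rest of the paper proceeds as follows. Section 2 introduces the model and states Theorem 1. Section 3 derives the estimator that works below the threshold and states Theorem 2. Section 4 treats scalar and reversible diffusions, and Section 5 concludes. Appendices A, B and C prove Theorems 1, 2 and 3.

## 2. The main result.

Let $\rho\ge1$ be a known constant and let $\Theta$ be the closed unit ball of $\mathbb R^{N+1}$. The state $X=(V,U,Y)$ consists of $V,U\in\mathbb R^{N+1}$ and $Y\in\mathbb C=\mathbb R^2$, and it solves

$$(2.1)\qquad\begin{aligned}dV_t&=-V_t\,dt+dW^1_t,\\ dU_t&=(\rho V_t-U_t)\,dt+dW^2_t,\\ dY_t&=\big(-1+\mathrm i\langle\theta,\rho V_t-U_t\rangle\big)Y_t\,dt+dW^3_t.\end{aligned}$$

The Brownian motions $W^1,W^2,W^3$ are standard and independent. Thus (2.1) has the form (1.1) with $d=2N+4$ and a quadratic drift. The component $Y$ is a damped oscillator with a fluctuating frequency, in the manner of Kubo (1963). All coordinates are observed.

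The SDE can be solved explicitly. Put $\Omega_t=\int_0^t\langle\theta,\rho V_s-U_s\rangle\,ds$ and $Z_t=e^{-\mathrm i\Omega_t}Y_t$. Planar Brownian motion is invariant under rotations. Hence $Z$ solves $dZ_t=-Z_t\,dt+dB_t$ for a planar Brownian motion $B$ that is independent of $(V,U)$.

It follows that the invariant law does not depend on $\theta$. It is the product of the invariant laws of the Ornstein–Uhlenbeck processes $(V,U)$ and $Z$. From any starting point it is approached in Wasserstein distance at the rate $(1+\rho t)e^{-t}$. We take $X$ to be stationary and denote its law by $\mathbb P_\theta$.

Write $S_k=(V_{t_k},U_{t_k})$ and $Y_k=Y_{t_k}$, and define

$$G_k=\int_{t_{k-1}}^{t_k}(\rho V_t-U_t)\,dt,\qquad D_k=\mathbb E[G_k\mid S_{k-1},S_k].$$

The vector $D_k$ is a known linear function of the data. By the Markov property, the residuals $G_k-D_k$ are independent of one another and of the sequence $(S_l)$. Their law is $\mathcal N(0,\kappa I)$ for a known $\kappa>0$. Moreover,

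$$(2.2)\qquad Y_k=e^{-\Delta+\mathrm i\langle\theta,G_k\rangle}\,Y_{k-1}+\sigma\xi_k,\qquad\sigma^2=\tfrac12(1-e^{-2\Delta}),$$

where the $\xi_k$ are independent $\mathcal N(0,I_2)$ variables, independent of $(V,U)$ and $Y_0$. Up to an additive term free of $\theta$, the log-likelihood is therefore

$$(2.3)\qquad\ell(\theta)=\sum_{k=1}^K\log\mathbb E_\zeta\exp\Big(r_k\cos\big(\psi_k-\langle\theta,D_k\rangle-\sqrt\kappa\,|\theta|\,\zeta\big)\Big).$$

Here $r_k=e^{-\Delta}|Y_k||Y_{k-1}|/\sigma^2$, $\psi_k=\arg(Y_k\bar Y_{k-1})$ and $\zeta\sim\mathcal N(0,1)$. Each term is a one-dimensional Gaussian integral.

We now state the hardness hypothesis. Let $q$ be a prime and let $s$ be uniform on $\mathbb Z_q^m$. An *LWE sample* with secret $s$ is a pair $(a,b)$ in which $a$ is uniform on $\mathbb Z_q^m$ and

$$b=\langle a,s\rangle/q+e\pmod 1,\qquad e\sim\mathcal N(0,m/q^2).$$

HYPOTHESIS (LWE). *Let $q=q(m)$ be a polynomially bounded sequence of primes. Give a randomized circuit of polynomial size either polynomially many independent LWE samples with a common secret, or as many independent uniform points of $\mathbb Z_q^m\times\mathbb R/\mathbb Z$. Then the difference between its two acceptance probabilities tends to zero as $m\to\infty$.*

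This is the standard assumption of lattice cryptography. An efficient distinguisher would yield an efficient quantum algorithm that approximates the length of the shortest vector of every lattice within a polynomial factor [Regev (2009), Peikert, Regev and Stephens-Davidowitz (2017)].

We call an estimator *polynomial-time* if it is computed by randomized circuits of size polynomial in $N$, from observations rounded to polynomially many bits. This includes every ordinary polynomial-time algorithm.

THEOREM 1. *Fix $A\ge1$. Let $N\ge2$, $K\ge2$, $\rho\ge1$ and $\Delta\le1$, and suppose that $\rho$, $1/\Delta$ and $K$ are at most $N^A$. There are constants $C_1,C_2$ depending only on $A$, and an absolute constant $C_3$, such that the following statements hold.*

(a) *Let $T\ge C_1N\log N$ and $\theta\in\Theta$. With $\mathbb P_\theta$-probability at least $1-3/N$, every $\hat\theta\in\Theta$ with $\ell(\hat\theta)\ge\ell(\theta)-N$ satisfies*

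$$|\hat\theta-\theta|^2\le C_2\,\frac{N\log N}{\rho^2T}.$$

*In particular, this is true of the maximum likelihood estimator.*

(b) *The estimator $\tilde\theta$ in (3.2), which requires $O(NK)$ arithmetic operations, satisfies*

$$\sup_{\theta\in\Theta}\mathbb P_\theta(|\tilde\theta-\theta|>\eta)\le\frac{C_3N\exp(C_3\rho^2\Delta^3)}{\eta^2\Delta^3T}\qquad\text{for }0<\eta<1.$$

(c) *Assume (LWE), and suppose that $\rho^2\Delta^3\ge N^\varepsilon$ for some fixed $\varepsilon>0$. For every polynomial-time estimator $\hat\theta$ and every $\eta>0$,*

$$\lim_{N\to\infty}\ \inf_{\theta\in\Theta}\ \mathbb P_\theta\big(|\hat\theta-\theta|\le1-\eta\big)=0.$$

The Fisher information of the continuous record on $[0,T]$ is $\frac14T(\rho^2+2)I$. The bound in (a) is therefore within a factor of order $\log N$ of the Cramér–Rao bound for that record, for every $\Delta\le1$.

Parts (b) and (c) locate a computational threshold at $\Delta\approx\rho^{-2/3}$. If $\rho^2\Delta^3=O(\log N)$, polynomial time and polynomially many observations suffice. If $\rho^2\Delta^3\ge N^\varepsilon$, no polynomial-time estimator beats the constant estimator $0$, whose error is at most $1$. For example, $\Delta=1$ and $\rho=N^\varepsilon$ is a hard case.

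Combining (a) and (c), we see that above the threshold no polynomial-time algorithm can be relied on to find a point whose log-likelihood is within $N$ of the maximum. This covers EML, and it covers polynomially many steps of any Monte Carlo EM, gradient or Markov chain algorithm.

The proof shows more. Let $\mathbb Q$ be the law of the data when the angles $\langle\theta,G_k\rangle$ in (2.2) are replaced by independent uniform angles. Under $\mathbb Q$ the oscillator is independent of $(V,U)$. Then every $\theta^*$ with $|\theta^*|\le1-\eta$ has a random perturbation of size $o(1)$ whose data cannot be distinguished efficiently from $\mathbb Q$. The hard parameters are thus spread throughout $\Theta$.

The proof of (c) treats each time step separately. It therefore applies to any deterministic sampling times with gaps in $[\Delta,1]$, so irregular spacing is no remedy. Nor is the quadratic growth of the drift essential. Cutting off the $f_j$ outside a ball of sufficiently large polynomial radius makes the drift globally Lipschitz. With the same initial law, this changes the law of the data by $o(1)$ in total variation.

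**3. Estimation below the threshold.** By (2.2), the data reveal $\langle\theta,D_k\rangle$ modulo $2\pi$, up to noise. The coordinates of $D_k$ are of order $\rho\Delta$, so the angle may wind many times between observations. The coordinates of $J_k=D_{k+1}-D_k$ are only of order $\rho\Delta^{3/2}$. This suggests differencing the phase twice, a classical device in signal processing [Peleg and Porat (1991)]. Put

$$\Pi_k=Y_{k+1}\bar Y_k^{\,2}Y_{k-1}=e^{\mathrm i\langle\theta,G_{k+1}-G_k\rangle}\,Z_{t_{k+1}}\bar Z_{t_k}^{\,2}Z_{t_{k-1}}.$$

The law of $J_k$ is $\mathcal N(0,v^2I)$ for a known $v$. The difference $G_{k+1}-G_k-J_k$ is independent of $J_k$, with law $\mathcal N(0,2\kappa I)$. By Wick's formula, the product of the $Z$ factors has mean $2e^{-2\Delta}$. Hence

$$(3.1)\qquad\mathbb E_\theta\Pi_k=\beta:=2e^{-2\Delta-(v^2+2\kappa)|\theta|^2/2},\qquad\mathbb E_\theta[J_k\Pi_k]=\mathrm i\,v^2\beta\,\theta.$$

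The algorithm has two steps.

*Step* 1. Compute $J_k$ and $\Pi_k$ for $k=1,\dots,K-1$.

*Step* 2. Return

$$(3.2)\qquad\tilde\theta=\frac{\sum_kJ_k\operatorname{Im}\Pi_k}{v^2\sum_k\operatorname{Re}\Pi_k}.$$

This estimator uses three consecutive observations at a time. The log-likelihood, its gradient, the EM and EML updates and the usual martingale estimating functions are all built from averages over consecutive *pairs*.

We describe such methods by the statistical query model of Kearns (1998). A *pair query with tolerance $\delta$* is a measurable function $h:\mathbb R^d\times\mathbb R^d\to[-1,1]$. An admissible answer is any number within $\delta$ of $\mathbb E_\theta h(X_0,X_\Delta)$. Queries may be chosen adaptively, and no limit is placed on computation.

THEOREM 2. *Consider (2.1) with $\rho\ge1$ and $\Delta\le1$. There is an absolute constant $c>0$ with the following property. Suppose that $\delta\ge4\Delta^{-3/4}\exp(-c\rho^2\Delta^2)$, and that a randomized algorithm returns $\hat\theta$ after $n$ pair queries with tolerance $\delta$. Then there are $\theta\in\Theta$ and admissible answers for which*

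$$\mathbb P\big(|\hat\theta-\theta|<\tfrac12\big)\le\big(1+16\,n\,\Delta^{-3/2}\delta^{-2}\big)e^{-N/16}.$$

Theorem 2 rests on no unproved hypothesis, although it treats sampling error as adversarial. When $\rho$ is a power of $N$, it shows that there are three regimes, of which the middle one is

$$N^\varepsilon\rho^{-1}\le\Delta\le\rho^{-2/3}.$$

In this range, methods based on pair averages need exponentially many queries or superpolynomial accuracy, whereas (3.2) succeeds in polynomial time. So it can pay to look beyond pairs, even though the data form a Markov chain.

**4. Scalar and reversible diffusions.** The process (2.1) is stationary but irreversible. We now show that a gradient drift does not remove the difficulty if stationarity is dropped. We then show that reversibility and stationarity together do remove it.

4.1. *Scalar diffusions.* Take $d=1$, $X_0=0$ and $\Theta=[-2,2]^{N+1}$, and fix a rational $\Delta>0$. The functions $g,f_j$ are bounded $C^2$ piecewise polynomials, and they now form part of the input. These models satisfy the smoothness and growth conditions of Mijatović and Schneider (2010). We again write $\ell$ for the exact log-likelihood.

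THEOREM 3. *There is a family of such models, each with a sample size $K$ and a true parameter $\theta^*\in\{-1,1\}^{N+1}$, with the following properties. The size of each model and the supremum of its drift are polynomial in $K$. The Lipschitz constant of $\mu(\cdot,\theta)$ is $O(K^{-3})$, uniformly in $\theta\in\Theta$.*

(a) *With probability tending to one as $K\to\infty$, every $\hat\theta\in\Theta$ with $\ell(\hat\theta)\ge\ell(\theta^*)-K$ satisfies $|\hat\theta-\theta^*|_\infty\le1/8$.*

(b) *Suppose that a randomized polynomial-time algorithm is given the model and data generated under $\theta^*$. If, for every model in the family, it returns $\hat\theta$ with $|\hat\theta-\theta^*|_\infty<1$ with probability at least $2/3$, then $\mathrm{NP}=\mathrm{RP}$.*

Computing the maximum likelihood estimator is thus NP-hard under randomized reductions, even for data from the model. This is so however small the sampling interval and the Lipschitz constant may be. The processes in the proof are transient, with a large positive drift.

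4.2. *Reversible diffusions.* Suppose that $g$ and the $f_j$ are gradients of $C^2$ functions with bounded second derivatives. Suppose also that $X$ is stationary and reversible, with spectral gap $\lambda>0$. Let $\bar\theta$ solve the linear system

$$(4.1)\qquad\sum_{k=1}^K\Big(\tfrac12\operatorname{div}f_j+\langle\mu(\cdot,\bar\theta),f_j\rangle\Big)(X_{t_k})=0,\qquad j=0,\dots,N.$$

This estimator is well known [Hansen and Scheinkman (1995), Kessler (2000), Sørensen (2001), Hyvärinen (2005)]. We record a nonasymptotic bound for comparison with the preceding theorems. After a linear change of parameter, we may assume that the $f_j$ are orthonormal under the invariant law. Put

$$u_j=\tfrac12\operatorname{div}f_j+\langle\mu(\cdot,\theta),f_j\rangle,\qquad M=\sum_{i,j}\mathbb E\langle f_i,f_j\rangle^2(X_0).$$

PROPOSITION 4. *Let $\Delta,\eta>0$. With probability at least $1-\eta-4M\big(\frac1K+\frac2{\lambda T}\big)$, the system (4.1) has a unique solution and*

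$$|\bar\theta-\theta|^2\le\frac4\eta\Big(\frac{N+1}T+\frac{\mathbb E|u(X_0)|^2}K\Big).$$

PROOF. Let $L$ be the generator. Let $h$ be a centered square-integrable function, with spectral measure $\nu$ relative to $-L$. Summing the covariances gives

$$\operatorname{Var}\Big(\frac1K\sum_kh(X_{t_k})\Big)\le\frac1K\int\coth\frac{s\Delta}2\,\nu(ds)\le\int\Big(\frac1K+\frac2{sT}\Big)\nu(ds).$$

The spectral gap implies that all polynomial moments of $X_0$ are finite. If $f_j=\nabla F_j$, then $F_j$ lies in the domain of $L$ and $u_j=LF_j$. For $h=u_j$ we therefore have $\int s^{-1}\nu(ds)=\frac12\mathbb E|f_j(X_0)|^2=\frac12$. So the sample mean $\bar u$ of $u$ satisfies

$$\mathbb E|\bar u|^2\le(N+1)/T+\mathbb E|u(X_0)|^2/K.$$

The same variance bound shows that the empirical Gram matrix $\Gamma$ of the $f_j$ satisfies $\mathbb E\|\Gamma-I\|_{\mathrm{HS}}^2\le M\big(\frac1K+\frac2{\lambda T}\big)$. Since (4.1) reads $\Gamma(\bar\theta-\theta)=-\bar u$, two applications of Markov's inequality complete the proof. $\square$

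**5. Conclusion.** For a continuously observed path, linearity of the drift in the parameters makes maximum likelihood a convex problem. Discrete sampling can make the same problem intractable while discarding almost no information, and access to the exact transition density does not help. A general algorithm with a guarantee of global optimality therefore needs further structure. Stationarity and reversibility together suffice for polynomial-time estimation (Proposition 4). Under the stated hypotheses, neither stationarity nor a gradient drift suffices alone (Theorems 1 and 3).

One case is left open. It is that of a stationary irreversible diffusion with polynomially bounded coefficients, for which the product of $\Delta$ and the Lipschitz constant is small.

## APPENDIX A: PROOF OF THEOREM 1

We write $c$ and $C$ for positive constants that may change from line to line. They are absolute, except that in the proof of (a) they may depend on $A$. Let $(\mathcal F_t)$ be the filtration generated by $(V,U,Z)$.

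CLAIM 1. *For each coordinate of the vectors concerned,*

$$(\mathrm A.1)\qquad\Delta^3/16\le\kappa\le\Delta,$$

$$(\mathrm A.2)\qquad\tau^2:=\operatorname{Var}(D_k\mid S_{k-1})\ge c\rho^2\Delta^3,$$

$$(\mathrm A.3)\qquad\operatorname{Var}(D_k\mid\mathcal F_{t_{k-1}-1})\ge c\rho^2\Delta^2\qquad\text{if }t_{k-1}\ge1,$$

$$(\mathrm A.4)\qquad\tau^2\le v^2\le v^2+2\kappa\le C\rho^2\Delta^3.$$

The coordinates are independent and identically distributed, so we work with one of them. We have

$$V_t=e^{-t}V_0+\int_0^te^{-(t-s)}dW^1_s,$$

$$U_t=e^{-t}(U_0+\rho tV_0)+\int_0^te^{-(t-s)}\big(\rho(t-s)\,dW^1_s+dW^2_s\big),$$

and $G_1=U_\Delta-U_0-W^2_\Delta$. Hence $\kappa=\operatorname{Var}(W^2_\Delta\mid S_0,S_1)\le\Delta$. Conditioning also on the path of $V$ can only reduce the variance, so

$$\kappa\ge\operatorname{Var}\Big(W^2_\Delta\ \Big|\ \int_0^\Delta e^{s}\,dW^2_s\Big)=\Delta-2\tanh(\Delta/2)\ge\Delta^3/16.$$

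Given $S_0$, the covariance of $D_1$ with $V_\Delta$ equals that of $G_1$ with $V_\Delta$. This is $\rho\int_0^\Delta se^{-2s}ds\ge c\rho\Delta^2$. The conditional variance of $V_\Delta$ is at most $\Delta$, so the Cauchy–Schwarz inequality gives (A.2).

The variance in (A.3) is at least the conditional variance of $\mathbb E[D_k\mid\mathcal F_{t_{k-1}}]=\mathbb E[G_k\mid\mathcal F_{t_{k-1}}]$. The contribution of $W^1$ to the latter is

$$\rho^2\int_0^1e^{-2s}\big(\Delta e^{-\Delta}-s(1-e^{-\Delta})\big)^2ds\ge\frac{\rho^2(1-e^{-\Delta})^2}{12e^2}.$$

This proves (A.3).

Conditioning $J_k$ on $(S_{k-1},S_k)$ gives $v^2\ge\tau^2$. Finally, $\Xi=\rho V-U$ solves $d\Xi_t=-(\rho V_t+\Xi_t)\,dt+\rho\,dW^1_t-dW^2_t$, so $\mathbb E(\Xi_\Delta-\Xi_0)^2\le C\rho^2\Delta$. Therefore

$$v^2+2\kappa=\operatorname{Var}\int_0^\Delta(\Xi_{t+\Delta}-\Xi_t)\,dt\le C\rho^2\Delta^3.$$

This proves Claim 1.

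A.1. *Proof of part* (a). We use the standard Hellinger argument for maximum likelihood [see Wong and Shen (1995)]. Fix $\theta'\in\Theta$ and put $u=\theta'-\theta$. Let $p_\theta$ be the density of $Y_k$ given $Y_0,\dots,Y_{k-1}$ and the whole sequence $(S_l)$. Define $h_k^2=\int(\sqrt{p_\theta}-\sqrt{p_{\theta'}})^2$.

CLAIM 2. *If $T\ge C$, then*

$$\mathbb P_\theta\Big(\sum_{k=1}^Kh_k^2<cK\min\{1,\rho^2\Delta|u|^2\}\Big)\le\frac3\Delta e^{-cT}.$$

By (2.2), the mean of $p_\theta$ is $y_\theta=\exp(-\Delta-\kappa|\theta|^2/2+\mathrm i\langle\theta,D_k\rangle)Y_{k-1}$. Its total variance is at most $\Delta(|Y_{k-1}|^2+2)$. Apply the Cauchy–Schwarz inequality to

$$y_\theta-y_{\theta'}=\int\big(y-\tfrac12(y_\theta+y_{\theta'})\big)(\sqrt{p_\theta}+\sqrt{p_{\theta'}})(\sqrt{p_\theta}-\sqrt{p_{\theta'}})\,dy.$$

This gives

$$|y_\theta-y_{\theta'}|^2\le h_k^2\big(4\Delta(|Y_{k-1}|^2+2)+|y_\theta-y_{\theta'}|^2\big).$$

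For positive $a,a'$ we have $|ae^{\mathrm ix}-a'e^{\mathrm ix'}|^2\ge aa'|e^{\mathrm i(x-x')}-1|^2$. It follows that

$$h_k^2\ge c\min\{1,|e^{\mathrm i\langle u,D_k\rangle}-1|^2/\Delta\}\qquad\text{whenever }|Y_{k-1}|\ge1.$$

A normal variable with standard deviation $s$, reduced modulo $2\pi$, has density at most $1/(s\sqrt{2\pi})+1/(2\pi)$. With probability at least $1/2$, it therefore lies at distance at least $\min\{1,s\}/4$ from $2\pi\mathbb Z$. Consider the event

$$B_k=\big\{|Y_{k-1}|\ge1,\ \operatorname{dist}(\langle u,D_k\rangle,2\pi\mathbb Z)\ge c\min\{1,\rho\Delta|u|\}\big\}\in\mathcal F_{t_k}.$$

Recall that $|Y|=|Z|$ and that $Z$ is independent of $(V,U)$. Together with (A.3), this shows that $\mathbb P(B_k\mid\mathcal F_{t_{k-1}-1})\ge c$. On $B_k$ we have $h_k^2\ge c\min\{1,\rho^2\Delta|u|^2\}$.

Let $n_0=\lceil1/\Delta\rceil+1\le3/\Delta$, and split the indices $n_0\le k\le K$ into residue classes modulo $n_0$. Each class has at least $T/3-2$ members. Within a class, each $B_k$ has conditional probability at least $c$ given the earlier ones. By the Azuma–Hoeffding inequality, a fixed positive proportion of these events occur, except with probability $e^{-cT}$. A union bound over the classes proves Claim 2.

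The function $(y,s)\mapsto\mathbb E\exp(r\cos(y-\sqrt s\,\zeta))$ solves the heat equation. Its logarithmic derivatives in $y$ and $s$ are thus bounded by $r$ and $(r+r^2)/2$. By (2.3), the Lipschitz constant of $\ell$ on $\Theta$ is at most

$$\Lambda=\sum_k(r_k|D_k|+r_k+r_k^2),\qquad\text{and}\qquad\mathbb E_\theta\Lambda\le N^C.$$

Choose $A_1$, depending only on $A$, so that $\mathbb P_\theta(\Lambda>N^{A_1})\le1/N$ and $N^{2A_1}\ge\rho^2T$. Let $\mathcal M$ be an $N^{-A_1}$-net of $\Theta$ with $\log|\mathcal M|\le CN\log N$.

The Hellinger affinity of $p_\theta$ and $p_{\theta'}$ is $1-h_k^2/2\le e^{-h_k^2/2}$. Successive conditioning gives

$$\mathbb E_\theta\exp\Big(\tfrac12\big(\ell(\theta')-\ell(\theta)\big)+\tfrac12\sum_kh_k^2\Big)\le1.$$

So, with probability at least $1-1/N$, every $\theta'\in\mathcal M$ satisfies

$$\sum_kh_k^2\le\ell(\theta)-\ell(\theta')+2\log(N|\mathcal M|).$$

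If $C_1$ is large, the lower bound of Claim 2 also holds for all $\theta'\in\mathcal M$ with probability at least $1-1/N$.

Work on the intersection of these three events, and let $\theta'\in\mathcal M$ be nearest to $\hat\theta$. Then $\ell(\theta')\ge\ell(\theta)-N-1$, and therefore

$$\min\{K,\ \rho^2T|\theta'-\theta|^2\}\le CN\log N.$$

This constant $C$ does not depend on $C_1$, and $K\ge T\ge C_1N\log N$. For $C_1>C$, the minimum is attained by its second term. Since $|\hat\theta-\theta'|^2\le1/(\rho^2T)$, part (a) follows.

A.2. *Proof of part* (b). The process $(V,U/\rho,Z)$ is a stationary Gaussian Markov process. Each pair $(V_j,U_j/\rho)$ has a drift matrix that is free of $\rho$ and has the double eigenvalue $-1$. Its stationary covariance is

$$\begin{pmatrix}1/2&1/4\\1/4&1/4+1/(2\rho^2)\end{pmatrix},$$

which is well conditioned uniformly in $\rho\ge1$. The canonical correlations between two states at lag $t$ are therefore at most $C(1+t)e^{-t}$.

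For jointly Gaussian vectors, the largest canonical correlation bounds the correlation of arbitrary square-integrable functions [Kolmogorov and Rozanov (1960)]. By the Markov property, the same bound holds for functionals of path segments that are a time $t$ apart. Consequently, if $H_k$ is a fixed real functional of the path on $[t_{k-1},t_{k+1}]$, then the average of $H_1,\dots,H_{K-1}$ has variance at most $C\,\mathbb EH_1^2/T$.

Let $\bar a$ and $\bar b$ be the averages of $J_k\operatorname{Im}\Pi_k$ and $\operatorname{Re}\Pi_k$. Since $|\Pi_k|$ is a function of $Z$ with bounded moments, (3.1) gives

$$\mathbb E(\bar b-\beta)^2\le C/T,\qquad\mathbb E|\bar a-v^2\theta\,\bar b|^2\le C(Nv^2+v^4)/T.$$

Now $\tilde\theta-\theta=(\bar a-v^2\theta\bar b)/(v^2\bar b)$. By Chebyshev's inequality,

$$\mathbb P_\theta(|\tilde\theta-\theta|>\eta)\le\frac{C(N/v^2+1)}{\eta^2\beta^2T}.$$

By (A.2) and (A.4), $v^2\ge c\Delta^3$ and $\beta\ge c\exp(-C\rho^2\Delta^3)$. This proves (b).

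A.3. *Proof of part* (c). We convert LWE samples into a trajectory of (2.1). Assume without loss of generality that $\varepsilon\le1$, and set

$$m=\lfloor N^{\varepsilon/4}\rfloor,\qquad h=m^{3/2}/q,$$

where $q$ is a prime between $4m^{5/2}\Delta^{-3/2}$ and twice this number. The quantities $N$, $K$, $\rho$ and $q$ are all bounded by a polynomial in $m$. By (A.1) and (A.2),

$$(\mathrm A.5)\qquad q\ge m^{5/2}/\sqrt\kappa,\qquad h\le\sqrt\kappa/m,\qquad\tau\ge cm^2.$$

The next two claims are standard. The first is the smoothing lemma of Micciancio and Regev (2007). The second is due to Applebaum et al. (2009).

CLAIM 3. *Let $f$ be a positive multiple of a Gaussian density on $\mathbb R^n$, where $n\le m$, with covariance at least $s^2I$. If $s/H\ge c\sqrt m$, then for large $m$, uniformly in $z\in\mathbb R^n$,*

$$H^n\sum_{l\in\mathbb Z^n}f(z+Hl)=\big(1+O(e^{-c'm})\big)\int f,$$

*where $c'>0$ depends only on $c$.*

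Indeed, by Poisson summation the relative error is at most $\sum_{l\ne0}\exp(-2\pi^2s^2|l|^2/H^2)$.

CLAIM 4. *Except with probability $o(1)$, one can efficiently transform $K+m$ LWE samples into $K$ independent samples whose secret is a vector $x\in\mathbb Z^m$ with $|x|\le3m$. The transformation maps uniform samples to uniform samples.*

Let $\mathsf A$ be the matrix whose rows are the first $m$ vectors $a$. It is invertible modulo $q$ with probability at least $1-2/q$. Multiply the corresponding values $b$ by $q$ and round them. This gives $b^\circ=\mathsf As+x\pmod q$, where $x$ is the rounding of an $\mathcal N(0,mI_m)$ vector. Hence $|x|\le3m$ with probability at least $1-e^{-m/2}$.

Map each remaining sample $(a,b)$ to

$$a'=-(\mathsf A^\top)^{-1}a,\qquad b'=b+\langle a',b^\circ\rangle/q.$$

Then $a'$ is uniform and $b'=\langle a',x\rangle/q+e\pmod1$. If $(a,b)$ is uniform, so is $(a',b')$. This proves Claim 4.

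Fix $0<\eta<1/3$, and let $\theta^*$ be a known vector with $|\theta^*|\le1-\eta$. Define $\theta$ as follows:

- $\theta_0=\theta_0^*$ if $|\theta^*_0|\ge m^{-1/2}$, and $\theta_0=m^{-1/2}$ otherwise;
- $\theta_j=\theta_j^*+2\pi x_j/(qh)$ for $1\le j\le m$;
- $\theta_j=\theta_j^*$ for $j>m$.

Then $|\theta-\theta^*|\le Cm^{-1/2}$, so $\theta\in\Theta$ for large $m$. The coordinate $\theta_0$ is known. The vector $x$ is not.

The simulator draws $(S_0,Y_0)$ from the invariant law. At step $k$ it uses one fresh sample $(a,b)$. Let $\gamma_j$ be the true conditional density of $G_{k,j}$ given $S_{k-1}$. It is Gaussian with variance $\tau^2+\kappa$.

*Step* 1. For $1\le j\le m$, draw $G_{k,j}$ from the coset $h(a_j+q\mathbb Z)$, with probabilities proportional to $\gamma_j$. For every other $j$, draw $G_{k,j}$ from $\gamma_j$.

*Step* 2. Draw $S_k$ from its true conditional law given $(S_{k-1},G_k)$, and compute $D_k$.

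*Step* 3. Draw $e'\sim\mathcal N(0,\kappa\theta_0^2-4\pi^2m/q^2)$ and $\xi_k\sim\mathcal N(0,I_2)$, and set

$$\Phi=\theta_0D_{k,0}+\sum_{j\ge1}\theta_j^*G_{k,j}+2\pi b+e',\qquad Y_k=e^{-\Delta+\mathrm i\Phi}Y_{k-1}+\sigma\xi_k.$$

By (A.5), the variance of $e'$ is positive for large $m$.

CLAIM 5. *If the samples have secret $x$, the law of $(S_k,Y_k)_{k\le K}$ is within $o(1)$ of $\mathbb P_\theta$ in total variation. If the samples are uniform, it is within $o(1)$ of $\mathbb Q$. Both bounds are uniform in $x$ and $\theta^*$.*

Condition on the past, and consider the first case. For $1\le j\le m$, the number $G_{k,j}/h$ is an integer congruent to $a_j$ modulo $q$. Since the $x_j$ are integers,

$$2\pi b\equiv\frac{2\pi}{qh}\sum_{j=1}^mx_jG_{k,j}+2\pi e\pmod{2\pi}.$$

Modulo $2\pi$, we may therefore replace $\Phi$ by

$$(\mathrm A.6)\qquad\Phi'=\theta_0D_{k,0}+\sum_{j\ge1}\theta_jG_{k,j}+e'',\qquad e''=2\pi e+e'\sim\mathcal N(0,\kappa\theta_0^2).$$

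The variable $e''$ is independent of $(S_k,G_k)$. In the true model the angle $\langle\theta,G_k\rangle$ also has the form (A.6), with $e''=\theta_0(G_{k,0}-D_{k,0})$. That variable has the same law, and it is independent of $S_k$ and of the $G_{k,j}$ with $j\ge1$. The only difference between the two constructions is thus the law of $(G_{k,1},\dots,G_{k,m})$.

Apply Claim 3 with $n=1$, $H=qh=m^{3/2}$ and $s=\tau$. Since $a_j$ is uniform, for every $g\in h\mathbb Z$ the simulator has

$$\mathbb P(G_{k,j}=g)=h\,\gamma_j(g)\big(1+O(e^{-cm})\big).$$

These $m$ coordinates are independent. Condition on all the variables with index $j=0$ or $j>m$.

In the true model, the joint density of $\Phi'$ and the remaining coordinates of $S_k$ is an integral $\int_{\mathbb R^m}f(g)\,dg$. In the simulation it is $h^m\sum_{g\in h\mathbb Z^m}f(g)$, up to a factor $1+O(me^{-cm})$. As a function of $g$, the integrand is proportional to

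$$\exp\Big(-\frac1{2\kappa}\sum_{j=1}^m(g_j-D_{k,j})^2-\frac1{2\kappa\theta_0^2}\Big(y-\sum_{j=1}^m\theta_jg_j\Big)^2\Big),$$

where $y$ does not depend on $g$. The precision matrix of this Gaussian function is at most

$$\kappa^{-1}(1+|\theta|^2/\theta_0^2)\,I\le(2m/\kappa)\,I.$$

By (A.5), Claim 3 applies with $n=m$, $H=h$ and $s/H\ge\sqrt{m/2}$. The two densities therefore agree up to a factor $1+O(me^{-cm})$, uniformly in the past. Summing over the $K$ steps gives a total variation distance $O(Kme^{-cm})=o(1)$.

In the second case, $\Phi$ is uniform modulo $2\pi$ and independent of $S_k$ and the past. Steps 1 and 2 do not involve $b$, so the estimate for the law of $S_k$ is unchanged. This proves Claim 5.

The simulation can be carried out to polynomially many bits in polynomial time. In Step 1, only polynomially many points of each coset need to be kept. The coordinates of the data have bounded densities under $\mathbb P_\theta$ and $\mathbb Q$. With enough working precision, the rounded output thus differs from that of the exact simulation with probability $o(1)$.

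Now let $\hat\theta$ be a polynomial-time estimator, and consider the following test for LWE. Draw $\theta^*$ uniformly from $\{\pm(1-\eta)/\sqrt{N+1}\}^{N+1}$. Run the simulator, compute $\hat\theta$ from its output, and accept if $|\hat\theta-\theta^*|\le1-2\eta$.

Suppose that the samples are uniform. Up to $o(1)$ in total variation, $\hat\theta$ is then independent of $\theta^*$, because $\mathbb Q$ does not depend on $\theta^*$. Put $c_\eta=(1-\eta)^2-(1-2\eta)^2>0$. For a fixed $z$, the inequality $|z-\theta^*|\le1-2\eta$ implies

$$2\langle z,\theta^*\rangle\ge|z|^2+c_\eta\ge2\sqrt{c_\eta}\,|z|.$$

By Hoeffding's inequality, this has probability at most $e^{-c_\eta N/2}$. The acceptance probability therefore tends to zero.

By (LWE), it also tends to zero for LWE samples. Otherwise we could pass to a subsequence of $N$ with distinct values of $m$ and obtain a distinguisher. Claims 4 and 5 now show that the average of $\mathbb P_\theta(|\hat\theta-\theta|\le1-3\eta)$ over the random parameter $\theta\in\Theta$ tends to zero. Since $\eta$ is arbitrary, part (c) follows. $\square$

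## APPENDIX B: PROOF OF THEOREM 2

We follow the pairwise correlation method of Feldman et al. (2017). In this appendix, $\mathbb P_\theta$ and $\mathbb Q$ denote the laws of the pair $(X_0,X_\Delta)$.

The law of $(S_0,S_1,Y_0,|Y_1|)$ is the same under all of these measures. Under $\mathbb Q$, the angle $\psi_1$ is uniform and independent of these variables. Under $\mathbb P_\theta$ with $|\theta|=1$,

$$\psi_1=\langle\theta,D_1\rangle+\sqrt\kappa\,\zeta+\chi\pmod{2\pi},\qquad\chi=\arg(Z_\Delta\bar Z_0).$$

Let $\lambda_j=\mathbb E[e^{-\mathrm ij\chi}\mid Z_0,|Z_\Delta|]$. This is a function of $(Y_0,|Y_1|)$, it is independent of $D_1$, and $|\lambda_j|\le1$. The density of $\mathbb P_\theta$ with respect to $\mathbb Q$ is

$$R_\theta=\sum_{j\in\mathbb Z}\lambda_j\,e^{-\kappa j^2/2}\,e^{\mathrm ij(\psi_1-\langle\theta,D_1\rangle)}.$$

Let $\bar\tau^2$ be the variance of one coordinate of $D_1$. By (A.3) and stationarity, $\bar\tau^2\ge c\rho^2\Delta^2$. For unit vectors $\theta,\theta'$, Parseval's identity and (A.1) give

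$$(\mathrm B.1)\qquad0\le\mathbb E_{\mathbb Q}[(R_\theta-1)(R_{\theta'}-1)]\le\sum_{j\ne0}e^{-\kappa j^2-\bar\tau^2j^2|\theta-\theta'|^2/2}\le B\,e^{-\bar\tau^2|\theta-\theta'|^2/2},$$

where $B=8\Delta^{-3/2}\ge\sqrt{\pi/\kappa}$.

There is a set $\mathcal M$ of at least $e^{N/16}$ unit vectors whose mutual distances are at least $1$. To see this, choose normalized random sign vectors. By Hoeffding's inequality, two of them have inner product greater than $1/2$ with probability at most $e^{-(N+1)/8}$, and a union bound applies.

Fix a query $h$. Let $\mathcal S$ be the set of $\theta\in\mathcal M$ with $|\mathbb E_\theta h-\mathbb E_{\mathbb Q}h|>\delta$. For suitable signs, the Cauchy–Schwarz inequality and (B.1) yield

$$|\mathcal S|^2\delta^2\le\mathbb E_{\mathbb Q}\Big(\sum_{\theta\in\mathcal S}\pm(R_\theta-1)\Big)^2\le|\mathcal S|B+|\mathcal S|^2Be^{-\bar\tau^2/2}.$$

If the constant in the theorem is small enough, then $\delta^2\ge2Be^{-\bar\tau^2/2}$. Hence $|\mathcal S|\le2B/\delta^2$.

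Answer each query with $\mathbb E_{\mathbb Q}h$ whenever this is admissible, and with $\mathbb E_\theta h$ otherwise. Fix the internal randomness of the algorithm. For all but $2nB/\delta^2$ elements of $\mathcal M$, it receives the same answers and so returns the same point. This point is at distance less than $1/2$ from at most one element of $\mathcal M$. Averaging over $\theta\in\mathcal M$ and over the internal randomness proves the theorem. $\square$

## APPENDIX C: PROOF OF THEOREM 3

Valiant and Vazirani (1986) proved the following result. If a randomized polynomial-time algorithm finds the satisfying assignment of every Boolean circuit that has exactly one, then $\mathrm{NP}=\mathrm{RP}$. We build a model from each such circuit. Constants in this appendix depend only on $\Delta$.

Represent the value of each wire by a variable $\theta_j=\pm1$, and impose the following linear equations:

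- $\theta_x+\theta_z=0$ for a NOT gate with input $x$ and output $z$;
- $\theta_x+\theta_y-2\theta_z-\theta_{z'}=1$ for an AND gate with inputs $x,y$ and output $z$, where $\theta_{z'}$ is a new variable (the gate forces $z'$ to be the exclusive or of $x$ and $y$);
- $\theta_z=1$ for the output wire $z$.

Add the equations $|\theta_j|=1$ for all $j$. The resulting system of $K$ equations has a unique solution $\theta^*$. By padding the circuit, we may assume that $K$ is large.

Suppose that $\theta\in\Theta$ satisfies every equation to within $1/8$. Its vector of signs then satisfies each linear equation to within $6/8$, and hence exactly. So $|\theta-\theta^*|_\infty\le1/8$.

Put $R=K^{17}$, $w=K^{14}$ and $\epsilon=K^{-6}$. Let $\Lambda(y)=64y^3(1-y)^3$ on $[0,1]$, and let $\Lambda=0$ elsewhere. Define

$$\Lambda_k(x)=\Lambda\big((x-(k-\tfrac12)R\Delta)/w\big).$$

The drift is the constant $R$ plus one term for each equation. If the $k$th equation is linear, with residual $u_k(\theta)\in[-11,11]$, the term is $\epsilon R\,u_k(\theta)\Lambda_k(x)$. If it is $|\theta_j|=1$, the term is

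$$\epsilon R\,\theta_j\big(\Lambda_k(x)-\Lambda_k(x-w)\big).$$

This drift has the form (1.1), and it is computed from the circuit in polynomial time. It lies between $R/2$ and $2R$. Its Lipschitz constant is at most $C\epsilon R/w=CK^{-3}\le1$.

Let $\phi^\theta_t$ be the flow of $\dot x=\mu(x,\theta)$. Define

$$I_k=\{x:|x-kR\Delta|\le R\Delta/8\},\qquad F(z)=\int_0^1\frac{dy}{1+z\Lambda(y)}.$$

Started in $I_{k-1}$, the flow crosses only the bumps of the $k$th equation during time $\Delta$. A bump of relative height $z$ takes time $wF(z)/R$ to cross. Hence

$$(\mathrm C.1)\qquad\phi^\theta_\Delta(x)=x+R\Delta-H_k(\theta)\qquad\text{for }x\in I_{k-1}.$$

For a linear equation, $H_k(\theta)=w(F(\epsilon u_k(\theta))-1)$. For the other kind, $H_k(\theta)=w(F(\epsilon\theta_j)+F(-\epsilon\theta_j)-2)$. In both cases $|H_k(\theta)|\le CK^8$. The number $H_k^*=H_k(\theta^*)$ can be computed without knowing $\theta^*$.

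Near zero, $F'\le-c$. Also,

$$F(z)+F(-z)-2=2\int_0^1\frac{z^2\Lambda^2}{1-z^2\Lambda^2}\,dy$$

has derivative at least $c$ as a function of $z^2$. So if $\theta$ violates the $k$th equation by more than $1/8$, then

$$(\mathrm C.2)\qquad|H_k(\theta)-H_k^*|\ge cw\epsilon^2=cK^2.$$

*Proof of part* (a). Let $E_k$ be the event that $|W_t-W_{t_{k-1}}|\le K$ throughout $[t_{k-1},t_k]$. Its probability is at least $1-Ce^{-cK^2}$. On $E_k$, Gronwall's lemma gives

$$(\mathrm C.3)\qquad|X_{t_{k-1}+t}-\phi_t^{\theta^*}(X_{t_{k-1}})|\le e^\Delta K\qquad\text{for }0\le t\le\Delta.$$

On $\bigcap_kE_k$, induction using (C.1) shows that $X_{t_k}\in I_k$ for all $k$.

For a 1-Lipschitz drift, the transition density satisfies

$$C^{-1}e^{-C|y-\phi^\theta_\Delta(x)|^2}\le p_\theta(x,y)\le Ce^{-|y-\phi^\theta_\Delta(x)|^2/C},$$

with $C$ depending only on $\Delta$. This is the two-sided estimate of Delarue and Menozzi (2010) [see also Menozzi, Pesce and Zhang (2021)]. We apply it to $X_t-\phi_t^\theta(x)$, whose drift is 1-Lipschitz and vanishes at the origin.

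On $\bigcap_kE_k$, the lower bound and (C.3) give $\ell(\theta^*)\ge-CK^3$. Suppose that $\theta$ violates some equation by more than $1/8$. Then the upper bound and (C.1)–(C.3) give $\ell(\theta)\le CK-cK^4$. For large $K$ this is less than $\ell(\theta^*)-K$, which proves (a).

*Proof of part* (b). We show that the data can be simulated without knowing $\theta^*$. Start the process at $x\in I_{k-1}$, shift time so that $t_{k-1}=0$, and write $\phi_t=\phi^{\theta^*}_t(x)$. Then

$$X_t-\phi_t-W_t=\int_0^t\big(\mu(X_s,\theta^*)-\mu(\phi_s,\theta^*)\big)\,ds.$$

On $E_k$ the integrand is at most $e^\Delta K$ in absolute value. It vanishes unless $\phi_s$ is within $e^\Delta K$ of a bump, and this lasts for a time at most $C(w+K)/R\le CK^{-3}$. Hence, at $t=3\Delta/4$,

$$|X_t-\phi_t-W_t|\le CK^{-2}\qquad\text{on }E_k.$$

From time $t$ to time $\Delta$, the path stays away from all bumps on $E_k$. On that event we therefore have

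$$X_\Delta=X_t+R\Delta/4+(W_\Delta-W_t).$$

The last increment is $\mathcal N(0,\Delta/4)$ and is independent of the past. Replacing $X_t$ by $\phi_t+W_t$ thus changes the law of the right-hand side by at most $CK^{-2}$ in total variation. So the law of $X_\Delta$ is within $CK^{-2}$ of $\mathcal N(x+R\Delta-H_k^*,\Delta)$.

Since $X_{t_k}\in I_k$ for all $k$ with high probability, these errors can be summed. The observed sequence is within $C/K$ in total variation of a Gaussian random walk with the known mean increments $R\Delta-H_k^*$.

Feed this walk to the algorithm in (b). For large $K$, with probability at least $1/2$ the signs of its output equal $\theta^*$, and they give the satisfying assignment. Hence $\mathrm{NP}=\mathrm{RP}$. $\square$

## REFERENCES

AÏT-SAHALIA, Y. (2002). Maximum likelihood estimation of discretely sampled diffusions: A closed-form approximation approach. *Econometrica* **70** 223–262.

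APPLEBAUM, B., CASH, D., PEIKERT, C. and SAHAI, A. (2009). Fast cryptographic primitives and circular-secure encryption based on hard learning problems. In *CRYPTO 2009*.

BENTO, J., IBRAHIMI, M. and MONTANARI, A. (2011). Information theoretic limits on learning stochastic differential equations. arXiv:1103.1689.

BESKOS, A., PAPASPILIOPOULOS, O., ROBERTS, G. O. and FEARNHEAD, P. (2006). Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. *J. R. Stat. Soc. Ser. B* **68** 333–382.

BRUNA, J., REGEV, O., SONG, M. J. and TANG, Y. (2021). Continuous LWE. In *STOC 2021*.

BSHOUTY, N., MOSSEL, E., O'DONNELL, R. and SERVEDIO, R. (2005). Learning DNF from random walks. *J. Comput. System Sci.* **71** 250–265.

CHENG, C. and BAO, R. (2026). Physically natural metric-measure Lindbladian ensembles and their learning hardness. arXiv:2601.01806.

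CUBITT, T. S., EISERT, J. and WOLF, M. M. (2012). Extracting dynamical equations from experimental data is NP-hard. *Phys. Rev. Lett.* **108** 120503.

DELARUE, F. and MENOZZI, S. (2010). Density estimates for a random noise propagating through a chain of differential equations. *J. Funct. Anal.* **259** 1577–1630.

FELDMAN, V., GRIGORESCU, E., REYZIN, L., VEMPALA, S. and XIAO, Y. (2017). Statistical algorithms and a lower bound for detecting planted cliques. *J. ACM* **64** Art. 8.

GAITONDE, J., MOITRA, A. and MOSSEL, E. (2024). Bypassing the noisy parity barrier: Learning higher-order Markov random fields from dynamics. arXiv:2409.05284.

GIORDANO, M. and WANG, S. (2024). Statistical algorithms for low-frequency diffusion data: A PDE approach. arXiv:2405.01372.

GUPTE, A., VAFA, N. and VAIKUNTANATHAN, V. (2022). Continuous LWE is as hard as LWE & applications to learning Gaussian mixtures. arXiv:2204.02550.

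HANSEN, L. P. and SCHEINKMAN, J. A. (1995). Back to the future: Generating moment implications for continuous-time Markov processes. *Econometrica* **63** 767–804.

HYVÄRINEN, A. (2005). Estimation of non-normalized statistical models by score matching. *J. Mach. Learn. Res.* **6** 695–709.

KEARNS, M. (1998). Efficient noise-tolerant learning from statistical queries. *J. ACM* **45** 983–1006.

KESSLER, M. (2000). Simple and explicit estimating functions for a discretely observed diffusion process. *Scand. J. Statist.* **27** 65–82.

KOLMOGOROV, A. N. and ROZANOV, YU. A. (1960). On strong mixing conditions for stationary Gaussian processes. *Theory Probab. Appl.* **5** 204–208.

KUBO, R. (1963). Stochastic Liouville equations. *J. Math. Phys.* **4** 174–183.

MENOZZI, S., PESCE, A. and ZHANG, X. (2021). Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. *J. Differential Equations* **272** 330–369.

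MICCIANCIO, D. and REGEV, O. (2007). Worst-case to average-case reductions based on Gaussian measures. *SIAM J. Comput.* **37** 267–302.

MIJATOVIĆ, A. and SCHNEIDER, P. (2010). Globally optimal parameter estimates for nonlinear diffusions. *Ann. Statist.* **38** 215–245.

PEDERSEN, A. R. (1995). A new approach to maximum likelihood estimation for stochastic differential equations based on discrete observations. *Scand. J. Statist.* **22** 55–71.

PEIKERT, C., REGEV, O. and STEPHENS-DAVIDOWITZ, N. (2017). Pseudorandomness of Ring-LWE for any ring and modulus. In *STOC 2017*.

PELEG, S. and PORAT, B. (1991). Estimation and classification of polynomial-phase signals. *IEEE Trans. Inform. Theory* **37** 422–430.

REGEV, O. (2009). On lattices, learning with errors, random linear codes, and cryptography. *J. ACM* **56** Art. 34.

SONG, M. J., ZADIK, I. and BRUNA, J. (2021). On the cryptographic hardness of learning single periodic neurons. In *NeurIPS 2021*.

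SØRENSEN, H. (2001). Discretely observed diffusions: Approximation of the continuous-time score function. *Scand. J. Statist.* **28** 113–121.

VALIANT, L. G. and VAZIRANI, V. V. (1986). NP is as easy as detecting unique solutions. *Theoret. Comput. Sci.* **47** 85–93.

WONG, W. H. and SHEN, X. (1995). Probability inequalities for likelihood ratios and convergence rates of sieve MLEs. *Ann. Statist.* **23** 339–362.
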